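# A short proof of Nuida's classification of the finite parts of reflection centralizers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W,S)$ be a Coxeter system of arbitrary rank and let $x\in S$. The reflections other than $x$ that commute with $x$ generate a Coxeter group $W^{\perp x}$. Its *finite part* $(W^{\perp x})_{\rm fin}$ is the product of its finite irreducible components. The main theorem of Nuida [N1, §5.2] determines this group from the Coxeter diagram. Nuida deduces that infinite irreducible 2-spherical Coxeter groups and infinite odd-connected Coxeter groups are *reflection independent*: their reflections do not depend on the choice of $S$.

**Previous work.** Brink [B] described the non-reflection part of $C_W(x)$. Nuida [N2] and Allcock [A] described the Coxeter diagram of $W^{\perp x}$. To my knowledge, [N1] contains the only proof of the classification of the finite part. That proof uses the presentation of $W^{\perp x}$ and a separate theorem that the non-reflection part centralizes the finite part (see [N3]). It then classifies, in succession, the cases of 2-spherical diagrams with acyclic odd graph, odd paths, connected odd graphs with and without cycles, and general diagrams.

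Franzsen, Howlett and Mühlherr [FHM] computed a related but different group, the finite continuation of a reflection. They obtained reflection independence of 2-spherical groups in finite rank. See [CP] for a geometric proof in finite rank and [MN] for an extension of finite continuations to infinite rank.

**What is new.** We give a short proof of the full classification and of both applications. We use no result of [N1, N2, N3], no presentation of $W^{\perp x}$, and no preliminary classification of special diagrams.

The idea is to conjugate an *entire finite component*, together with $x$, into standard position. Its standard positions are connected by three kinds of move, and no component admits two kinds. This trichotomy gives the classification. It also regroups Nuida's seven cases into three.

The descent argument behind the moves is that of Howlett [Ho] and Deodhar [D1]. The transports and their freeness are due to Brink. The equivalence of arrows appears in [N2, A], and the word "arrow" is Allcock's. Putting a finite subgroup normalized by the centralizer into standard position is also the starting point of [FHM, §4], and occurs in a special case in [N1, Lemma 4.3].

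## 2. The theorem

### Notation

Let $V$ be the geometric representation, with roots $\Phi$ and simple roots $\alpha_s$. For $J\subseteq S$, let $V_J$ be the span of the $\alpha_s$ with $s\in J$. Put
$$\Phi_J=\Phi\cap V_J,\qquad \Phi^y=\Phi\cap\alpha_y^\perp,\qquad \Phi_J^y=\Phi_J\cap\Phi^y .$$
The reflections along $\Phi^y$ generate $W^{\perp y}$, and those along $\Phi^y_J$ generate $W_J^{\perp y}$.

The set $J$ is *spherical* if $W_J$ is finite. Write $a\perp b$ if $m_{ab}=2$, and put $J^\perp=\{s: s\perp J\}$. Generators are *joined* if $m_{ab}\ge3$. The label $\infty$ is neither even nor odd. In type $B_n=(x_1,\dots,x_n)$ the label 4 is on $x_{n-1}x_n$. In type $D_n$ the ends of the fork are $x_{n-1},x_n$.

The *odd graph* has vertex set $S$ and an edge $ab$ when $m_{ab}\geq 3$ is odd. Let $O$ be its component containing $x$. The words *neighbour, path, cycle* and *connected* refer to this graph, while *irreducible* refers to the Coxeter diagram. A path is *reduced* if it does not backtrack.

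A *core* is a nonempty connected set $C\subseteq O$ containing all cycles of $O$. Then $O$ consists of $C$ with trees attached. So every $a\in O$ has a unique shortest path $[a,C]$ to $C$, and reduced paths between vertices of $C$ stay in $C$.

For an edge from $y$ to $u$, put $\tau_{yu}=(yu)^{(m_{yu}-1)/2}$. This element sends $\alpha_y$ to $\alpha_u$. Composing along a path $p$ from $y$ to $z$ gives an element $\tau_p$ that conjugates $W^{\perp y}$ to $W^{\perp z}$. It therefore suffices to describe the finite part for one $y\in O$.

An *arrow* is a pair $(a,s)$ with *tail* $a\in O$, *head* $s\in S$, and $m_{as}$ even. It is *light* if $m_{as}=2$ and *heavy* otherwise. It is *inner* if $s\in O$ and *outer* otherwise. Let $E$ be the set of heads of outer arrows, and put $O_2(s)=\{a\in O:a\perp s\}$.

### Three configurations

A set $\{y,u,l,l'\}$ has *type $P(m)$* if $m_{yu}=m_{ul}=3$, $m_{ll'}=m$ is odd, $m_{ul'}=\infty$, and $y\perp\{l,l'\}$.

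**Trunks.** Let $J\subseteq S$ contain an arrow and be irreducible spherical or of type $P(m)$. It is a *trunk* if:

- $O$ is a tree and $K=J\cap O$ is connected;
- $E\subseteq J\cup J^\perp$;
- every arrow $(a,s)$ not contained in $J$ is outer and satisfies $s\perp[a,K]$.

**Pins.** Let $(y,s_0)$ be an arrow, and put $U=\{y,s_0\}$ and $X=U\cap O$. Suppose that one of the following holds.

- **(B)** $m_{ys_0}=4$, $s_0\notin O$, $O$ is a tree, and $M=\{u:m_{uy}=3,\ u\perp s_0\}$ is nonempty.
- **(D)** $y\perp s_0$, the set $M=\{u:m_{uy}=m_{us_0}=3\}$ is nonempty, and every cycle of $O$ has the form $y,u,s_0,u'$ with $u,u'\in M$.

Order $O$ by writing $b\preceq a$ if $b$ lies on a shortest path from $a$ to $X$. The arrow is a *pin*, of type B or D, if moreover:

- **(P1)** Every arrow not contained in $U$ is light. If its tail is in $X$, its head is in $U^\perp$.
- **(P2)** For $t\in E$, every component of $O_2(t)$ meets $X$ if $t\ne s_0$, and meets $M$ if $t=s_0$.
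- **(R)** If $a,b\in O$, $a\perp b$ and $\{a,b\}\neq X$, then $a,b$ are comparable, say $a\prec b$. We have $a'\perp b'$ for all non-neighbours $a'\prec b'\preceq b$ with $a'\preceq a$. If $a,b$ are at distance two, the path between them has type $A_3$.

For a pin, put $Q=X\cup M\cup O_2(y)$. Put $r=s_0ys_0$ in type B and $r=s_0$ in type D. In both cases $r$ is conjugate to $y$.

**Admissible sets.** A spherical irreducible component $L$ of $E$ is *admissible* if $O\cap L^\perp\ne\emptyset$ and, for each $s\in L$:

- **(A1)** $O_2(s)$ is a core and contains both ends of every inner arrow.
- **(A2)** For $t\in E\setminus L$, the set $O_2(s)$ meets every component of $O_2(t)$ and contains the tail of every heavy arrow with head $t$.
- **(A3)** If $(a,s)$ is heavy, then $L=\{s\}$, $m_{as}=4$, and $m_{az}=3$ for some $z\in O_2(s)$.

**Theorem (Nuida).**

1. *If $J$ is a trunk and $y\in J\cap O$, then $W^{\perp y}=W_J^{\perp y}\times W_{E\setminus J}$, and the first factor is finite.*
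2. *If there is no trunk and $(y,s_0)$ is a pin, then $(W^{\perp y})_{\rm fin}=\langle r\rangle\times W_{E'}$. Here $E'$ is the union of the spherical irreducible components $L$ of $E\setminus\{s_0\}$ with $L\perp Q$.*
3. *If there is neither a trunk nor a pin, the finite irreducible components of $W^{\perp x}$ correspond bijectively to the admissible sets $L$. The component for $L$ is $\tau_pW_L\tau_p^{-1}$, where $p$ is any path from $O\cap L^\perp$ to $x$.*

### Comparison with the original statement

| Here | In [N1] |
|---|---|
| Trunk contained in $O$ | Theorem 5.5 |
| Trunk of type $B_n$, $F_4$ or $I_2(2k)$ | Theorems 5.4, 5.9, 5.10, 5.12(1) |
| Pin of type D, with $Q=K'$ | Theorem 5.6 |
| Pin of type B, with $Q=T^o$ | Theorems 5.11, 5.12 |
| Admissible sets | $\mathcal K_1\cup\mathcal K_2$ in Theorem 5.16 |

The set $T^o$ of [N1] must be read as a subset of $T=O_2(s_0)\cup\{y\}$, as it is in the proofs there. Nuida's restrictions on the location of inner arrows are implicit in our definition of a pin, since all inner arrows lie in $Q$ (§7).

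If a pin and a trunk $J$ coexist, then $\langle r\rangle$ is a component of $W_J^{\perp y}$. By the table below, $J$ has type $A_3$, $D_n$ or $B_n$, and $Q=J\cap O$. These are the overlap cases 5.6(1), 5.11 and 5.12(1). Theorems 5.8 and 5.15 of [N1] say when the finite part involves an inner or a heavy arrow. They can be read off from the theorem, because the moves of §3 preserve both properties.

### Standard facts

Put $N(w)=\{\beta\in\Phi^+:w\beta<0\}$, and call $u$ a *descent* of $w$ if $\alpha_u\in N(w)$. We use basic Coxeter theory [Hu], including
$$\ell(wv^{-1})=|N(w)\,\triangle\, N(v)|,\tag{1}$$
and the following three facts.

**(F1)** Every finite subgroup $A\le W$ lies in a finite parabolic subgroup (Tits). In a finite Coxeter group, pointwise stabilizers of subspaces are parabolic. Consequently, after conjugation, $A\le W_J$ for a spherical $J$ with
$$V_J=[V,A]:=\operatorname{span}\{av-v: a\in A,\ v\in V\}.$$

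**(F2)** (Deodhar [D2], Dyer [Dy].) Put
$$\Delta_y=\{\beta\in\Phi^y\cap\Phi^+:N(s_\beta)\cap\Phi^y=\{\beta\}\}.$$
The reflections along $\Delta_y$ are Coxeter generators of $W^{\perp y}$, and $\Phi^y=W^{\perp y}\Delta_y$. Hence the irreducible components of $W^{\perp y}$ correspond to the components of $\Phi^y$ under non-orthogonality.

**(F3)** For irreducible spherical $I\ni y$, the type of $\Phi_I^y$ is as follows (see, for example, [FHM, §4]). Here $B_1=A_1$, $D_2=A_1\times A_1$ and $D_3=A_3$.

| Row | $I$ | $\Phi^y_I$, respectively |
|---|---|---|
| 0 | $A_1$ | $\emptyset$ |
| 1 | $I_2(2k+1)$; $A_n$ $(n\ge3)$ | $\emptyset$; $A_{n-2}$ |
| 2 | $I_2(2k)$; $B_n$ $(y=x_n)$; $E_6,E_7,E_8,F_4,H_4$ | $A_1$; $B_{n-1}$; $A_5,D_6,E_7,B_3,H_3$ |
| 3 | $B_n$ $(n\ge3,\ y\ne x_n)$; $D_n$ $(n\geq4)$; $H_3$ | $A_1\times B_{n-2}$; $A_1\times D_{n-2}$; $A_1\times A_1$ |

The rank of $\Phi_I^y$ is $|I|-2$ in row 1 and $|I|-1$ otherwise.

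## 3. Frames and moves

A *transport* from $y$ to $z$ is an element $w$ with $w\alpha_y=\alpha_z$ and $N(w)\cap\Phi^y=\emptyset$. Transports can be composed and inverted, and they map $\Delta_y$ onto $\Delta_z$. Every $\tau_p$ is a transport, because an odd dihedral root system has no orthogonal roots.

A *frame* with *base* $y\in O$ is a pair $(y,J)$, with $J\ni y$ spherical, such that $\Phi_J^y$ has rank $|J|-1$ and is irreducible or empty. By (F3) there are two kinds:

- $J$ is irreducible and in row 2;
- $J$ is *split*: $J=\{y\}\cup L$, where $y\perp L$ and $L$ is irreducible or empty.

We define three *moves* between frames. Each has a path as its *trace*.

- **Step:** $(y,J)\to(u,J)$, where $u\in J$ is a neighbour of $y$. The trace is $y,u$.
- **Slide:** $(y,\{y\}\cup L)\to(u,\{u\}\cup L)$, where both frames are split and $u$ is a neighbour of $y$. The trace is $y,u$.
- **Jump:** $(x_1,I\setminus\{x_2\})\to(x_n,I\setminus\{x_{n-1}\})$, where $I=(x_1,\dots,x_n)$ has type $A_n$ with $n\ge3$. The trace is $x_1,\dots,x_n$.

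The transport along the trace carries the space $V_J$ of the first frame to that of the second. For a slide it fixes $V_L$ pointwise. For a jump it sends $\alpha_{x_i}$ to $\alpha_{x_{i-2}}$ for $i\ge3$, as one checks in the symmetric group.

The reverse of a move is a move, and a move from a given frame is determined by the first edge of its trace. So if the trace of a sequence of moves backtracks, two consecutive moves cancel. **We always take sequences of moves with reduced trace.**

**Lemma 1.** *Let $(y,J)$ be a frame, and suppose $wV_J=V_{J'}$ for some $J'\subseteq S$. Let $I\supseteq J$ be such that all elements of $I\setminus J$ are descents of $w$.*

(a) *$\Phi_I^+\setminus\Phi_J\subseteq N(w)$, and $I$ is spherical.*

(b) *If $I=J\sqcup\{u\}$ and $\Phi_I^y\subseteq\Phi_J$, there is a slide or jump from $(y,J)$ whose transport $\nu$ lies in $W_I$ and satisfies $\alpha_u\in N(\nu)\subseteq N(w)$.*

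*Proof.* (a) For $u\in I\setminus J$, the vector $w\alpha_u$ is nonpositive and is nonzero modulo $V_{J'}$. Hence $w$ makes every root of $\Phi_I^+\setminus\Phi_J$ negative. In particular, $\Phi_I$ is finite.

(b) The rank of $\Phi_I^y$ is $|I|-2$, so the irreducible component of $y$ in $I$ is in row 1. Thus $J=\{y\}\cup L$ is split and $u$ is a neighbour of $y$. Either $u\perp L$, giving a slide, or $I$ has type $A_n$ with end $y$, giving a jump. The transport $\nu\neq1$ sends the simple roots of $J$ to simple roots. Therefore $\alpha_u\in N(\nu)\subseteq\Phi_I^+\setminus\Phi_J$. ∎

**Proposition 2.** *Let $(y,J)$ be a frame.*

(a) *A transport $w$ from $y$ to $z$ with $wV_J=V_{J'}$ equals $\tau_p$, where $p$ is the trace of a sequence of moves from $(y,J)$ to $(z,J')$.*

(b) *If $p$ is a reduced path of positive length, then $\tau_p\ne1$.*

(c) *Let $\beta\in\Delta_y$ be orthogonal to $V_J$. After applying a sequence of moves to $(y,J)$, and its transport to $\beta$, there is a spherical $I=J\sqcup\{u\}$ with $\Phi_I^y=\Phi_J^y\sqcup\{\pm\beta\}$.*

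*Proof.* (a) If $w\ne1$, choose a descent $u$. Since $w$ is a transport, Lemma 1(a) supplies the hypothesis of Lemma 1(b). If $u\notin J$, apply the lemma to $(y,J)$. If $u\in J$, apply it to $(y,\{y\})$, which gives a step of $(y,J)$. Either way we obtain a move with $\emptyset\ne N(\nu)\subseteq N(w)$. By (1), $w\nu^{-1}$ is shorter than $w$, and we conclude by induction.

(b) A transport has at most one descent. Otherwise Lemma 1(a) would give a spherical $I$ of rank three with $\Phi_I^y=\emptyset$, contrary to (F3).

We show by induction that $y_1$ is a descent of $\tau_p$ for $p=(y_0,y_1,\dots)$. Write $\tau_p=\tau_{p'}\tau_{y_0y_1}$. Either $\tau_{p'}=1$ or its only descent is $y_2\notin\{y_0,y_1\}$. So it keeps the negative root $\tau_{y_0y_1}\alpha_{y_1}\in\Phi_{\{y_0,y_1\}}$ negative.

(c) The reflection $w=s_\beta$ fixes $V_J$ pointwise. Choose a descent $u$, necessarily outside $J$, and put $I=J\cup\{u\}$. By Lemma 1(a) and (F2), $I$ is spherical and $\Phi^y_I\subseteq\Phi_J^y\cup\{\pm\beta\}$. If $\beta\in V_I$, we are done.

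Otherwise Lemma 1(b) gives a move $\nu$, and $\ell(\nu w)=\ell(w\nu^{-1})=\ell(w)-\ell(\nu)$. The negative root $w\alpha_u$ differs from $\alpha_u$ by a nonzero multiple of $\beta$. It is therefore outside $V_I$, so $\nu$ keeps it negative. Thus $\alpha_u\in N(\nu w)\cap N(\nu)$, and (1) gives $\ell(\nu w\nu^{-1})<\ell(w)$. Conclude by induction on $\ell(s_\beta)$. ∎

Arrows are exactly the frames with two elements. Call two arrows *equivalent* if they are connected by moves. Heavy arrows admit no moves. A light arrow $(a,s)$ can slide to $(a',s)$, or jump to $(s,a)$ along a path of type $A_3$. Outer arrows can only slide.

The *root* of an arrow $(a,s)$ is the unique positive root in $\Phi^a_{\{a,s\}}$. It belongs to $\Delta_a$ and is proportional to
$$\alpha_s+\cos(\pi/m_{as})\,\alpha_a.\tag{2}$$
Part (c) for $J=\{y\}$ and part (a) give the following known facts.

**Corollary 3.** *Every transport is some $\tau_p$. The set $\Delta_y$ consists of the transports to $y$ of the roots of arrows. Two arrows that yield the same element of $\Delta_y$ are equivalent.*

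## 4. Positions of a finite component

Fix a finite component $\Psi$ of $\Phi^x$. A *position* of $\Psi$ is a frame $(y,J)$ such that some transport from $x$ to $y$ maps $\Psi$ onto $\Phi_J^y$.

An *extension* of a position $(y,J)$ is a set $I=J\sqcup\{u\}$, with $u$ a neighbour of $y$, of one of the following forms. Each has a designated *extra arrow*, whose head lies in $J$.

| $J$ | $I$ | Extra arrow |
|---|---|---|
| split | $B_n$ $(n\ge3)$ or $D_n$ $(n\ge5)$, with $y=x_1,\ u=x_2$ | $(x_{n-1},x_n)$ |
| $\{y,l\}$, split | $H_3$ | $(l,y)$ |
| $\{y,s\}$, of type $B_2$ | $B_3=(u,y,s)$ | $(u,s)$ |

**Proposition 4.**

(a) *Positions exist, and they form one class of frames under moves.*

(b) *At a position $(y,J)$ we have $\Phi^y\subseteq V_J\cup V_J^\perp$. If $(y,t)$ is an arrow with $t\notin J$, then $t\perp J\setminus\{y\}$. If $J$ is irreducible, then $t\perp J$.*

(c) *Every closed path at the base of a position has a positive power that reduces to the trace of a sequence of moves from that position. In particular, every edge of a cycle of $O$ lies on the trace of a move between positions.*

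(d) *Every arrow is equivalent to an arrow whose tail is the base of a position, or to the extra arrow of an extension of a position.*

*Proof.* (a) Let $F=\operatorname{span}(\alpha_x,\Psi)$. By (F1), $wF=V_J$ for some $w$ and some spherical $J$. Multiplying by an element of $W_J$, we may assume $w\alpha_x=\alpha_y$ with $y\in J$. The group $W^{\perp x}$ preserves $F$ and fixes $\alpha_x$, so we may take $w$ shortest in $wW^{\perp x}$. Then $w$ is a transport. The other components of $\Phi^x$ are orthogonal to $F$, so $w\Psi=\Phi_J^y$. The rest follows from Proposition 2(a).

(b) The inclusion holds because $\Phi_J^y$ is a component of $\Phi^y$. So the root of $(y,t)$ is orthogonal to $\alpha_j$ for all $j\in J\setminus\{y\}$. By (2), each of these inner products is a sum of two nonpositive terms, and both must vanish. This gives $t\perp j$, and also $t\perp y$ if $j$ is joined to $y$.

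(c) Let $p$ be the closed path. The sets $\tau_p^{\,n}\Phi_J^y$ are components of $\Phi^y$, so any two are equal or orthogonal. They all lie in one finite-dimensional space $V_{S'}$. Hence some positive power of $\tau_p$ preserves $V_J$, and Proposition 2(a),(b) apply. For the last assertion, let $p$ go to the cycle by a shortest path, once around it, and back.

(d) Transport the root of the arrow to the base of a position $(y,J)$, obtaining $\beta\in\Delta_y$. By Corollary 3, it suffices to find an arrow of the required kind that also yields $\beta$.

If $\beta\in V_J$, apply Corollary 3 to $W_J$. It gives such an arrow, with tail reached from $y$ by steps.

Otherwise $\beta\perp V_J$. By Proposition 2(c), after changing position we have $\Phi_I^y=\Phi_J^y\sqcup\{\pm\beta\}$ with $I=J\sqcup\{u\}$ spherical. If $m_{yu}$ is even, $\beta$ is the root of $(y,u)$.

Suppose $m_{yu}$ is odd. Then $I$ is irreducible, since otherwise $J$ would be split, $u\perp J\setminus\{y\}$, and $\Phi_I^y=\Phi_J^y$. As $\Phi_I^y$ has exactly two components, $I$ is in row 3 and is not $D_4$. If $J$ is split, then $y$ is an end of $I$ and $I\setminus\{y,u\}$ is irreducible. If $J$ is irreducible, it is in row 2 and must be $B_2\subset B_3$. In both cases $I$ is an extension.

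Inside $I$, the extra arrow admits no move except its reversal in type $D_n$. So it is not equivalent inside $I$ to an arrow with tail $y$, whereas all elements of $\Delta_y\cap\Phi_J$ are roots of such arrows. By Corollary 3 for $W_I$, its root is transported inside $I$ to $\beta$. ∎

## 5. Three lemmas on arrows

**Lemma 5.** *Suppose an arrow $(a_0,s)$ moves along a path $a_0,\dots,a_n$ with $n\ge1$ and no repeated vertex. Then one of the following holds.*

(α) *$s\perp\{a_0,\dots,a_n\}$, and the final arrow is $(a_n,s)$.*

(β) *For some $j\ge2$ we have $s=a_j\perp\{a_0,\dots,a_{j-2}\}$, the path $a_{j-2},a_{j-1},a_j$ has type $A_3$, and the final arrow is $(a_n,a_{j-2})$.*

*Proof.* These are the cases of no jump and of one jump. A second jump would return to $a_{j-2}$. ∎

**Lemma 6.** *Let $O$ be a tree, let $I$ be irreducible spherical or of type $P(m)$, and suppose $I$ contains an arrow. Let $K$ be a component of $I\cap O$. If every arrow is equivalent to one with tail in $K$ and head in $I\cup I^\perp$, then $I$ is a trunk.*

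*Proof.* If $I\ne K$, the diagram of $I$ has exactly one even edge $ks$, with $k\in K$, and $I\setminus K$ is connected. All heavy arrows have tail in $K$, so $s\notin O$. Hence $I\cap O=K$.

A sequence of moves between arrows with tails in $K$ has its trace in $K$. So the head either stays fixed or lies in $K$ throughout. Therefore
$$\text{every arrow with tail in }K\text{ has head in }I\cup I^\perp.\tag{3}$$

Move an arrow with tail $a\notin K$ until its tail first lies in $K$. The last move cannot be a jump over a vertex of $K$, since the resulting head would violate (3). So the trace is exactly $[a,K]$.

Suppose $t\in O\cap I^\perp$, and choose $j\in I$ joined to the endpoint of $[t,K]$. The arrow $(t,j)$ then satisfies neither (α) nor (β). Thus $O\cap I^\perp=\emptyset$. By (3) and reversal, no inner arrow has exactly one end in $K$.

It follows that (β) never occurs along $[a,K]$, and that (α) occurs only for outer arrows. Together with (3), this gives all the conditions for a trunk. ∎

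**Lemma 7.** *Suppose either that $O$ is a tree and $X$ is a single vertex, or that $X=\{y,s_0\}$ satisfies (D). Order $O$ by shortest paths to $X$.*

(a) *Suppose every inner arrow with tail outside $X$ moves, along a shortest path to $X$, to an arrow with head in $X^\perp$. Then (R) holds.*

(b) *If (R) holds, every light inner arrow is equivalent to one with tail in $X$.*

*Proof.* (a) The shortest paths from a vertex to $X$ agree except possibly in their last vertex. Let $a\perp b$ in $O$, with $a\notin X$. If $b\prec a$, the arrow $(a,b)$ is in case (β). Otherwise it is in case (α), so
$$b\not\preceq a\quad\Longrightarrow\quad b\perp X\ \text{ and }\ b\perp c\ \text{ for all }c\preceq a.\tag{4}$$

Suppose such a pair is incomparable, and choose it with least total distance to $X$. By (4), $b\notin X$ and $b\perp a^-$, where $a^-$ is a vertex immediately below $a$. By minimality $a^-$ and $b$ are comparable, so $a^-\prec b$. Applying (4) with $a,b$ interchanged gives $a\perp a^-$, which is absurd.

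Now let $a\perp b$ and $a'\preceq a\prec b$. Then $a'\perp b$, by (4) or trivially if $a\in X$. Case (β) for the arrow $(b,a')$ gives the remaining assertions of (R).

(b) Let $a\prec b$ and $a\perp b$. The arrow $(a,b)$ slides down to $X$. The arrow $(b,a)$ slides down to $(c,a)$, where $c$ is two vertices above $a$. It then jumps to $(a,c)$ and slides down to $X$. ∎

## 6. Necessity

**Proposition 8.** *Let $\Psi$ be a finite component of $\Phi^x$. Then there is a trunk, or some position of $\Psi$ is a pin, or some position is split with $L$ admissible.*

*Proof.* We refer to the parts of Proposition 4 as 4(a)–(d).

### Case 1: some position $(y,J)$ has $J$ irreducible

Only steps are possible. So the positions are the frames $(k,J)$ with $k$ in the component $K$ of $y$ in $J\cap O$. Since $K$ is a tree, 4(c) shows that $O$ is a tree. If there is no extension, $J$ is a trunk by 4(b),(d) and Lemma 6.

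Otherwise $J=\{y,s_0\}$ has type $B_2$, and the set $M$ of (B) is nonempty. By 4(b),(d), every arrow is equivalent to one of
$$(y,s_0),\qquad (y,t)\ \ (t\in J^\perp),\qquad (u,s_0)\ \ (u\in M).$$
Only the first is heavy. Thus $(s_0,y)$ is not an arrow, so $s_0\notin O$. This gives (B) and, with 4(b), also (P1). Outer arrows only slide, which gives (P2). Lemma 7(a) gives (R). So $(y,s_0)$ is a pin.

### Case 2: some position admits a jump

Let the jump be along $I=(x_1,\dots,x_n)$. Applying 4(b) at its two ends in turn gives
$$t\notin I,\ \ m_{x_1t}\text{ or }m_{x_nt}\text{ even}\quad\Longrightarrow\quad t\perp\{x_3,\dots,x_n\}\cup\{x_1,\dots,x_{n-2}\}.\tag{5}$$
In particular, neither of these two positions admits a slide. Moreover,
$$\text{neither }x_1\text{ nor }x_n\text{ is the middle vertex of a path of type }A_3.\tag{6}$$
Indeed, such a path $a,x_1,b$ gives the root $\alpha_a+\alpha_{x_1}+\alpha_b\in\Phi^{x_1}$. By 4(b), this root is orthogonal to $\alpha_{x_3},\dots,\alpha_{x_n}$. Then the position with base $x_1$ could slide to $a$.

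*Suppose $n=3$.* Put $X=\{x_1,x_3\}$. Every jump interchanges the two positions, so there are no other positions, and 4(c) gives (D). There is no extension: type $B_3$ contradicts (5), and type $H_3$ creates a cycle with a label 5. So every arrow is equivalent to one with tail in $X$. Together with (5), this gives (P1) and (P2).

Move an inner arrow with tail outside $X$ until its tail first lies in $X$. By (6), the trace meets $X$ only at its end, so it is a shortest path to $X$. The final arrow is not contained in $X$, because the two arrows in $X$ are equivalent only to each other. Its head therefore lies in $X^\perp$. Lemma 7(a) gives (R), so $(x_1,x_3)$ is a pin.

*Suppose $n\ge4$.* Assume that the position with base $x_1$ admits another jump, through $u\ne x_2$. By (5), $u$ is joined to $x_n$, so $x_1,\dots,x_n,u,x_1$ is a cycle. By 4(c), a power of this cycle is the trace of a sequence of moves. The first move is the given jump. The second must be a jump along $x_n,u,x_1,\dots,x_{n-2}$. But then $u,x_1,x_2$ has type $A_3$, contradicting (6).

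By symmetry, the given jump and its reverse are the only moves. So $O$ is a tree by 4(c). The added vertex of an extension would be a neighbour both of the base and of another vertex of the frame. It would therefore lie in $I$, which is impossible because $I$ has type $A_n$. Now 4(d), (5) and Lemma 6 show that $I$ is a trunk.

### Case 3: all positions are split and none admits a jump

The positions are the frames $(z,\{z\}\cup L)$, where $L$ is fixed and $z$ ranges over a component $Z$ of $O\cap L^\perp$. By 4(c), $Z$ is a core. By 4(b), arrows with tail in $Z$ have head in $L\cup L^\perp$.

*Suppose $L\cap O=\emptyset$.* Then $L\subseteq E$, and the only possible extensions are $B_3=(z,u,s)$ with $L=\{s\}$. Heavy arrows do not move, and outer arrows only slide. So 4(d) shows that:

- $E\subseteq L\cup L^\perp$, and hence $L$ is an irreducible component of $E$;
- every heavy arrow has tail in $Z$ or is the extra arrow of such a $B_3$;
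- for every $t\in E$, each component of $O_2(t)$ meets $Z$.

This gives (A2) and (A3). It also shows that $O_2(s)\supseteq Z$ is connected for $s\in L$, and so is a core. Each such $O_2(s)$ contains $[a,Z]$ whenever it contains $a$. Therefore $O\cap L^\perp=Z$.

Consequently an inner arrow with one end in $Z$ has both ends in $Z$. A move retains at least one end, so 4(d) puts every inner arrow in $Z$. This proves (A1), and $L$ is admissible.

*Suppose there is $l\in L\cap O$.* We construct a trunk in four steps.

(i) *$Z$ is a single vertex.* Let $z\in Z$, and move the arrow $(l,z)$ as in 4(d). Slides keep its tail in $L$: a new tail commutes with $z$ and is joined to a vertex of $L$, so it lies in $L$ by 4(b). Thus the arrow either jumps at some point or slides to the extra arrow of an $H_3$. In both cases there is a path $l,\dots,l',u,z$ with $l,\dots,l'\in L$. Only its last vertex lies in $Z$, so $z$ is the endpoint of $[l,Z]$.

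Hence $Z=\{y\}$ and $O$ is a tree, which we order with root $y$. Put $I=\{y,u\}\cup L$, and let $K$ be the component of $y$ in $I\cap O$.

(ii) *There is no extension other than possibly $I$.* Suppose an extension adds a vertex $u'\ne u$. Then $m_{l'u'}$ is finite, and it is not odd because $O$ is a tree. So $(l',u')$ is an arrow. The set of arrows
$$\{(a,u'):a\succeq u\}\ \cup\ \{(a,u):a\succeq u'\}$$
is therefore nonempty, and it is closed under moves. None of its members has tail $y$ or head in $\{y\}\cup L$. This contradicts 4(d).

(iii) *Every arrow is equivalent to one with tail in $K$ and head in $I\cup I^\perp$.* By (ii) and 4(d), we need only consider an arrow $(y,t)$ with $t\in L^\perp$. Then $t\notin I$. Move the arrow $(l',t)$ as in 4(d). The trace stays in $K$, so the arrow can only slide, and it must end at $(y,t)$. Hence $t\perp\{u,y\}$.

(iv) *If $I$ is not an extension, it has type $P(m)$.* In this case every arrow is equivalent to one with tail $y$. So every heavy arrow has tail $y$, and (R) holds by Lemma 7(a). Since $L$ is irreducible and meets $O$, its diagram has only odd edges. Two incomparable elements of $L$ would commute, contrary to (R). Thus $I$ is a path $y,u,l_1,\dots,l_k$.

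If $l_k$ commutes with the vertex two places before it, (R) makes $I$ of type $A_{k+2}$, and a jump exists. Hence $k=2$ and $u\not\perp l_2$. The label $m_{ul_2}$ is not odd, because $O$ is a tree. It is not even, because no heavy arrow has tail $u$. So $m_{ul_2}=\infty$. Finally, $y,u,l_1$ has type $A_3$ by (R).

By (iii), (iv) and Lemma 6, $I$ is a trunk. ∎

## 7. Sufficiency and proof of the theorem

**Trunks.** Let $J$ be a trunk and $y\in K=J\cap O$. Every arrow slides to an arrow contained in $J$, or to $(y,s)$ with $s\in E\setminus J$. As $O$ is a tree, Corollary 3 gives
$$\Delta_y\subseteq\Phi_J^y\cup\{\alpha_s:s\in E\setminus J\}.$$
Since $E\setminus J\subseteq J^\perp$, we obtain $W^{\perp y}=W_J^{\perp y}\times W_{E\setminus J}$.

The first factor is finite if $J$ is spherical. In type $P(m)$, with the labelling of §2, every arrow is equivalent to $(y,l)$ or $(y,l')$. So $W_J^{\perp y}=\langle l,l'\rangle$ is finite, and so are its transports. This proves part 1.

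For the other two configurations we use the following consequence of (F2). If $(y,J)$ is a frame with $|J|\geq2$ and $\Delta_y\subseteq V_J\cup V_J^\perp$, then $\Phi_J^y$ is a component of $\Phi^y$. Indeed, $W^{\perp y}$ then preserves both subspaces.

**A pin gives the component $\langle r\rangle$.** Transports between vertices of $X$ preserve $V_U$: they are trivial in type B and are products of jumps in type D. By (P1), (P2) and Lemma 7(b), every arrow is equivalent to one with tail in $X$ or, in type B, to $(u,s_0)$ with $u\in M$.

The root of an arrow of the first kind lies in $V_U\cup V_U^\perp$ by (P1). The root of $(u,s_0)$ is transported into $\Phi^y_{\{u,y,s_0\}}$. This system has type $A_1\times A_1$ and contains the root of the pin. Hence $\Delta_y\subseteq V_U\cup V_U^\perp$.

**An admissible $L$ gives the component $W_L$.** Let $y\in O\cap L^\perp$ and $s\in L$. Transports between vertices of the core $O_2(s)$ fix $\alpha_s$. There are three kinds of arrow to consider.

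- A light arrow with head $s$ yields $\alpha_s$.
- A heavy arrow $(a,s)$ occurs only if $L=\{s\}$. With $z$ as in (A3), its root is transported into $\Phi^z_{\{z,a,s\}}$, of type $A_1\times A_1$. So it yields only roots equal or orthogonal to $\alpha_s$.
- By (A1) and (A2), an arrow with head outside $L$ is equivalent to some $(z,t)$ with $\{z,t\}\perp s$. It yields only roots orthogonal to $\alpha_s$.

Thus $\Delta_y\subseteq V_L\cup V_L^\perp$, and $W_L$ is a component of $W^{\perp y}$.

Its transport to $x$ is independent of $y$ and of the path, again because transports between vertices of $O\cap L^\perp$ fix $V_L$. Its positions can only slide, since $L\cap O=\emptyset$. So different sets $L$ give different components, and none gives the component of a pin. With Proposition 8, this proves part 3.

**Proof of part 2.** Suppose there is a pin $(y,s_0)$ but no trunk. We must show that $U$ is unique and identify the admissible sets.

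*The set $Q$ is a core containing both ends of every inner arrow.* Let $b\in O_2(y)\setminus X$, so that $b\perp U$ by (P1). By (R), $b$ lies above every vertex of $X$, and the path down from $b$ to $y$ lies in $O_2(y)$ except for its last two vertices. Its penultimate vertex is in $M$: this follows from the shape of $O$ in type D, and from (P2) for $s_0$ in type B. So $Q$ is downward closed and is a core. If $a\prec b$ are the ends of an inner arrow, (R) and (P1) give $b\perp y$. Hence $a,b\in Q$.

*The set $U$ is unique.* A pin of type B is the only heavy arrow, while a pin of type D excludes heavy arrows. So suppose that $X\neq X'$ both come from pins of type D.

By (P1), the two arrows in $X'$ cannot slide, so they are equivalent only to each other. One of them must therefore have its tail in $X$, say $X'=\{y,b\}$. There is no cycle, since $y$ cannot be opposite to both $s_0$ and $b$ in it. By the preceding paragraph, $y,s_0,b$ have a common neighbour $u$, and $I=\{y,s_0,b,u\}$ has type $D_4$.

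If an arrow has tail in $X$ and head $t\notin I$, then (P1) for both pins gives $t\perp\{y,s_0,b\}$. The arrow $(b,t)$ must slide to $X$ through $u$, so $t\perp u$. Lemma 6 makes $I$ a trunk, a contradiction.

*The admissible sets.* In type B, (P1) and (P2) show that $\{s_0\}$ is an irreducible component of $E$. Suppose it is admissible. Then $O_2(s_0)$ is connected, so $M=\{u\}$. By (A1), no inner arrow ends at $y$, so by (R) there are no inner arrows. For $t\in E\setminus\{s_0\}$, the set $O_2(t)$ is connected, contains $y$, and meets $O_2(s_0)$. It therefore contains $u$. This makes $\{u,y,s_0\}$ a trunk, a contradiction.

Now let $L$ be a spherical irreducible component of $E\setminus\{s_0\}$, for a pin of either type. The core $Q$ contains all inner arrows and the tail of any heavy arrow. It also meets every component of every $O_2(t)$ with $t\in E$. Hence $L\perp Q$ implies that $L$ is admissible.

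Conversely, let $L$ be admissible and $s\in L$. Then $O_2(s)$ contains $X\cup O_2(y)$ by (A1) and (A2). In type D it contains $M$, because it is a core containing $X$. In type B it is connected, contains $y$, and meets the component of $O_2(s_0)$ through each $u\in M$. So again it contains $M$. Thus $L\perp Q$, and the theorem is proved. ∎

## 8. Reflection independence

**Corollary** ([N1, Theorems 6.11 and 6.13]). *Let $W$ be infinite, of arbitrary rank. Suppose either that $(W,S)$ is irreducible and all $m_{st}$ are finite, or that its odd graph is connected. Then $W$ is reflection independent.*

*Proof.* The reduction to the finite part is the one used in [N1] and outlined in the introduction of [FHM]. We include a proof.

Let $S'$ be another Coxeter generating set. It suffices to show that each component $O$ of the odd graph of $S$ contains an $S'$-reflection. Indeed, $S$ then consists of $S'$-reflections. It meets every conjugacy class of them, since otherwise the sign character of a missed class would be trivial on $W$.

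Let $y\in O$. By Richardson [R], $y$ is the central longest element of a finite $S'$-parabolic subgroup $A$. This group is generated by the $S'$-reflections whose roots $y$ negates. So $A$ is normal in $C_W(y)$ and lies in every $S'$-parabolic subgroup containing $y$. By (F1), it lies in every maximal finite subgroup containing $y$.

Return to the representation for $S$. By (F1), $A$ lies in a finite parabolic subgroup $H$ whose roots span $F=[V,A]$. Each $s_\beta$ with $\beta\in\Phi^y$ preserves $F$, so $\Phi^y\subseteq F\cup F^\perp$. Thus $\Phi^y\cap F$ is a union of finite components. Its reflections generate the stabilizer of $\alpha_y$ in $H$. Therefore
$$A\le\langle y\rangle\times(W^{\perp y})_{\rm fin}.\tag{7}$$

If $A=\langle y\rangle$, then $y$ is an $S'$-reflection. The same holds if $A\le\langle y\rangle\times\langle r\rangle$ with $r$ conjugate to $y$: the $S'$-reflections generating $A$ must include $y$ or $r$. By (7) and the theorem, we are done whenever there is no trunk and no admissible set.

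*Suppose $S$ is irreducible and all labels are finite.* Then $S=O\cup E$.

Assume there is a trunk $J$. If $a\in O\setminus J$ is a neighbour of $k\in J$, choose $j\in J$ joined to $k$. Then $(a,j)$ is an arrow violating the definition of a trunk. Hence $S\subseteq J\cup J^\perp$, so $S=J$. This contradicts the hypotheses.

Assume there is an admissible $L$. By irreducibility there is a heavy arrow $(a,s)$ with $L=\{s\}$. By (A1), each vertex of $O\setminus O_2(s)$ is a neighbour of all other vertices of $O$, and yet lies on no cycle. Since $O_2(s)$ is connected, this forces $O=\{z,a\}$, with $z$ as in (A3). By (A2), every $t\in E\setminus\{s\}$ commutes with $a$, and then with $z$. It also commutes with $s$. So $S=\{z,a,s\}$ has type $B_3$, a contradiction.

*Suppose the odd graph is connected.* Then $E=\emptyset$, and only the case of a trunk $J$ remains. All arrows lie in $J$. We use the standard fact that a maximal spherical subset of $S$ generates a maximal finite subgroup (see [FHM, §3]; the general case reduces at once to finite rank).

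If $J\ne S$, choose neighbours $y\in J$ and $u\notin J$. A third vertex with finite labels to both would be a neighbour of $u$. It would then lie outside $J$, and so be a neighbour of $y$. This is impossible in a tree. So $\{y,u\}$ is maximal spherical, and $A$ lies in the centralizer of $y$ in $\langle y,u\rangle$, which is $\langle y\rangle$.

If $J=S$, it has type $P(m)$. The sets $\{y,u,l\}$ and $\{y,l,l'\}$ are maximal spherical. So $A\le\langle y\rangle\times\langle l\rangle$, with $l$ conjugate to $y$. ∎
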